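\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{toptheorem}{Theorem}
\newtheorem{topcorollary}[toptheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Div{\mathbf{Div}}
\def\Pic{\mathbf{Pic}}
\def\Picbar{\overline{\mathbf{Pic}}}
\def\Tw{\mathbf{Tw}}
\def\Str{\mathbf{Str}}
\def\Lim{\mathbf{Lim}}
\def\aj{\mathsf{aj}}
\def\sm{\mathrm{sm}}
\def\Spec{\operatorname{Spec}}
\def\ord{\operatorname{ord}}
\def\coker{\operatorname{coker}}
\def\diag{\operatorname{diag}}
\def\Ext{\operatorname{Ext}}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cE{\mathcal E}\def\cF{\mathcal F}
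\def\cG{\mathcal G}\def\cO{\mathcal O}\def\cT{\mathcal T}\def\cY{\mathcal Y}

\begin{document}

\title[The Abel--Jacobi section over planar curves]{Compactification of the Abel--Jacobi section over curves with planar singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marcus and Wise extended the Abel--Jacobi section to a finite morphism into the Picard group of the universal nodal curve. We extend their morphism, over the integers, to all reduced curves with planar singularities and all torsion-free sheaves of rank one. The main step is a smoothing theorem that characterizes the pairs of sheaves on such a curve that are limits of a single line bundle. The characterization fails for complete intersection singularities in three-space. Over line bundles in characteristic zero, we lift the extended section to a closed embedding into the universal vector extension of the Picard group. We also give a sharp bound on the number of points in its fibers.
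\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix integers $\mathbf a=(a_1,\ldots,a_n)$. The Abel--Jacobi section assigns the line bundle $\cO_C(\sum a_ix_i)$ to a smooth pointed curve $(C,x_1,\ldots,x_n)$ of genus $g$. When $C$ becomes reducible this line bundle has many limits, and they depend on the degeneration. For nodal curves, Marcus and Wise assembled the limits into a moduli space $\Div_{g,\mathbf a}$ of piecewise linear functions. They proved that the Abel--Jacobi section extends to a finite, unramified morphism from $\Div_{g,\mathbf a}$ to the universal Picard group \cite[Section~4.3]{MW}. Their construction uses logarithmic smoothness, which confines it to nodes.

We treat arbitrary planar singularities, and we allow limits that are not locally free. Let $\mathfrak U_{g,n}$ be the stack of connected, reduced, projective curves of arithmetic genus $g$ with planar singularities and $n$ distinct smooth marked points. Let $\Picbar_{g,n}\to\mathfrak U_{g,n}$ parameterize torsion-free sheaves of rank one, and let $\Pic_{g,n}\subset\Picbar_{g,n}$ be the locus of line bundles.

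The following notion replaces a piecewise linear function. Let $E$ and $F$ be torsion-free sheaves of rank one on $C$, and let $s:E\dashrightarrow F$ be an isomorphism at the generic points. Group the components of $C$ into ordered levels $Y_1,\ldots,Y_m$. Filter $F$ by support starting from $Y_1$, and filter $E$ by support starting from $Y_m$. On the graded pieces over $Y_i$, the map $s$ has a cycle of zeros $Z_i$ and a cycle of poles $P_i$. We call $s$ a \emph{twist} if, for some choice of levels, the zeros can be paired off with the poles so that each zero is matched with a pole at the same point of $C$ and on a higher level (Definition~\ref{def:twist}). Up to a constant on each component, a twist is determined by the flat structure on the smooth locus of $C$ for which it is horizontal. This gives a notion of a family of twists $\cO_C(\sum a_ix_i)\dashrightarrow F$ (Definition~\ref{def:family}).

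\begin{toptheorem}\label{thm:main}
Families of twists over reduced schemes are represented by a reduced, irreducible algebraic stack $\Tw_{g,\mathbf a}$ over $\mathbf Z$. It contains the stack of smooth pointed curves as a dense open substack, and the Abel--Jacobi section extends to a finite morphism
\[
\aj:\Tw_{g,\mathbf a}\to\Picbar_{g,n}.
\]
Over line bundles on nodal curves, this is the morphism $\Div_{g,\mathbf a}\to\Pic_{g,n}$ of Marcus and Wise.
\end{toptheorem}

The definition of a twist makes no reference to deformations of $C$. Most of the work lies in showing that every twist nevertheless comes from smooth curves. We prove this for any pair of sheaves.

\begin{toptheorem}\label{thm:smoothing}
Let $C$ be a connected, reduced, projective curve with planar singularities over an algebraically closed field $k$. For torsion-free sheaves $E$ and $F$ of rank one on $C$, the following are equivalent:
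\begin{enumerate}
\item[(a)] there is a smoothing of $C$ over $k[[t]]$ carrying flat deformations of $E$ and $F$ whose generic fibers are isomorphic;
\item[(b)] there are a finite decreasing filtration $E^{(h)}$ of $E$ and a finite increasing filtration $F^{(h)}$ of $F$, by coherent subsheaves, with $E^{(h)}/E^{(h+1)}\simeq F^{(h)}/F^{(h-1)}$ for all $h$;
\item[(c)] there is a twist $E\dashrightarrow F$.
\end{enumerate}
Moreover, up to a constant on each component, the twists are exactly the leading terms of the isomorphisms in \textup{(a)}.
\end{toptheorem}

With $E=\cO_C(\sum a_ix_i)$, this determines the closure of the Abel--Jacobi section in $\Picbar_{g,n}$.

\subsection*{Closed embeddings}

The introduction of \cite{MW} states that $\Div_{g,\mathbf a}\to\Pic_{g,n}$ is a closed embedding. The theorem proved there says that it is finite, unramified, and a logarithmic monomorphism, and the example in \cite[Section~4.4]{MW} shows that it need not be injective. We obtain a closed embedding by recording a connection. Let $\Pic^\nabla_{g,\mathbf a}$ parameterize line bundles $F$ of degree $\sum a_i$ together with an $\omega_C$-valued connection on $F(-\sum a_ix_i)$. It is a torsor under the Hodge bundle over the part of $\Pic_{g,n}$ of that degree.

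\begin{toptheorem}\label{thm:embedding}
Over $\mathbf Q$, the restriction of $\aj$ to $\aj^{-1}(\Pic_{g,n})$ lifts to a closed embedding into $\Pic^\nabla_{g,\mathbf a}$. In particular, $\Div_{g,\mathbf a}$ is a closed substack of the part of $\Pic^\nabla_{g,\mathbf a}$ lying over nodal curves.
\end{toptheorem}

We can also measure, in every characteristic, how much is lost by forgetting the connection.

\begin{toptheorem}\label{thm:bound}
Let $(C,\mathbf x,F)$ be a geometric point of $\Pic_{g,n}$, and let $d$ be the sum of the positive entries of the multidegree of $F(-\sum a_ix_i)$. The fiber of $\aj$ over this point has at most $\max(1,d-1)^g$ points.

If $\sum a_i=0$ and $2g-2+n>0$, the bound is attained with $d=\frac12\sum|a_i|$ by a line bundle of multidegree zero on a stable curve. Over line bundles of multidegree zero on stable curves, $\Div_{g,\mathbf a}\to\Pic_{g,n}$ is therefore a closed embedding if and only if $g=0$ or $\sum|a_i|\le4$.
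\end{toptheorem}

\subsection*{Compactified Jacobians and the double ramification cycle}

Let $S$ be an irreducible Deligne--Mumford stack of finite type over a field $k$, with a smooth morphism to $\mathfrak U_{g,n}\otimes k$. For example, $S$ may be a moduli space of curves with cusps and tacnodes, or a versal deformation of any reduced planar curve.

\begin{topcorollary}\label{cor:dr}
\textup{(i)} Let $\overline J\subset\Picbar_{g,n}\times_{\mathfrak U_{g,n}}S$ be an open substack that is proper over $S$ and contains the Abel--Jacobi section over smooth curves. Then $\aj^{-1}(\overline J)\to S$ is proper and birational, and it resolves the rational map $S\dashrightarrow\overline J$.

\textup{(ii)} Let $L$ be a line bundle of degree $\sum a_i$ on the curve over $S$. The pullback of $\aj$ along $L:S\to\Pic_{g,n}$ is finite over $S$ and carries a natural cycle class of dimension $\dim S-g$.
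\end{topcorollary}

Over stable curves, (ii) is the construction of the double ramification cycle by Gysin pullback \cite{Holmes,MW}.

\subsection*{The range of the results}

Two natural strengthenings are false (Section~\ref{sec:counter}). Theorem~\ref{thm:smoothing} fails for local complete intersection curves of embedding dimension three, although these are smoothable and unobstructed. Also, once tacnodes are allowed, the morphism of Marcus and Wise need not have any finite \emph{unramified} extension.

Our modular description concerns reduced test schemes. For other test schemes we show that the points of $\Tw_{g,\mathbf a}$ are flat structures satisfying a closed condition, but we do not give equations for that condition. We construct no logarithmic structure on $\Tw_{g,\mathbf a}$.

\subsection*{Related work}

The study of the closure of the identity in the Picard functor of a one-parameter family goes back to Raynaud \cite{Raynaud}. For nodal curves, the limits of the trivial bundle in regular smoothings were described by Main\`o \cite{Maino} and by Esteves and Medeiros \cite{EM}. Our twists specialize to those of Farkas and Pandharipande \cite{FP}. The closest results to Theorem~\ref{thm:main} are those of Marcus and Wise \cite{MW} and Holmes \cite{Holmes}. Corollary~\ref{cor:dr}(i) should be compared with the resolutions of Abreu and Pacini \cite{AP} and of Holmes, Molcho, Pandharipande, Pixton, and Schmitt \cite{HMPPS}. These constructions, like the developments in \cite{BHPSS,ACHHHL}, concern nodal curves. We know of no earlier description of the closure for arbitrary planar singularities. Compactified Jacobians of such curves are constructed and studied in \cite{Esteves,MRV,FPV}.

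Several of our tools are borrowed. The implication (a)$\Rightarrow$(b) of Theorem~\ref{thm:smoothing} is the standard comparison of two lattices, familiar from Langton's theorem \cite{Langton} and from $S$-completeness \cite{AHH}. Sheaves on planar curves are deformed through their presentation matrices in \cite{FGS}. We use the irreducibility of the variety of commuting nilpotent matrices, a form of Brian\c con's theorem \cite{Briancon} due to Baranovsky \cite{Baranovsky} and, in all characteristics, to Premet \cite{Premet}. The description of the universal vector extension by connections is classical \cite{MM}.

\subsection*{Conventions and notation}

A \emph{curve} is a connected, reduced, projective scheme of pure dimension one over an algebraically closed field. It is \emph{planar} if its embedding dimension is at most two at every point. A \emph{rank one sheaf} is a torsion-free coherent sheaf with rank one on each component. Families of curves and of sheaves are flat, and $C^{\sm}$ is the relative smooth locus. We write $[T]$ for the zero-cycle of a sheaf $T$ of finite length.

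The stack of curves with rank one sheaves is algebraic and locally of finite type. The stack of local complete intersection curves is smooth, and smooth curves are dense in it in every characteristic \cite[\emph{Moduli of Curves}]{Stacks}. As in \cite{MW}, we rigidify $\Picbar_{g,n}$ by scalars. By $\Div_{g,\mathbf a}$ we mean the algebraic stack underlying the space of \cite{MW}, formed with logarithmic structures that are not required to be saturated.

\section{Twists}

Curves in this section need not be planar unless we say so.

\subsection{Zeros and poles on levels}

Let $E$ and $F$ be rank one sheaves on a curve $C$. A \emph{generic isomorphism} $s:E\dashrightarrow F$ is an isomorphism at the generic points of $C$. Two are \emph{proportional} if they differ by a nonzero constant on each irreducible component.

A \emph{level structure} is an ordered partition of the components of $C$. We denote the resulting subcurves, which may be disconnected, by $Y_1,\ldots,Y_m$. Let $F_{\le i}\subset F$ consist of the sections supported on $Y_1\cup\cdots\cup Y_i$, and let $E_{\ge i}\subset E$ consist of those supported on $Y_i\cup\cdots\cup Y_m$. Then
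\[
F_i=F_{\le i}/F_{\le i-1}\qquad\text{and}\qquad E_i=E_{\ge i}/E_{\ge i+1}
\]
are torsion-free of rank one on $Y_i$. Using $s$, we regard them as subsheaves of the same sheaf of rational sections, and we put
\[
G_i=E_i+F_i,\qquad T_i=G_i/E_i,\qquad T'_i=G_i/F_i,\qquad Z_i=[T_i],\qquad P_i=[T'_i].
\]

\begin{definition}\label{def:twist}
The generic isomorphism $s$ is a \emph{twist} if, for some level structure, there are effective zero-cycles $D_{ij}$ on $C$, for $i<j$, such that
\[
Z_i=\sum_{j>i}D_{ij}\quad\text{for all $i$},\qquad P_j=\sum_{i<j}D_{ij}\quad\text{for all $j$}.
\]
\end{definition}

The cycle $D_{ij}$ is necessarily supported on $Y_i\cap Y_j$. A twist is therefore an isomorphism over $C^{\sm}$. The $D_{ij}$ exist if and only if
\begin{equation}\label{eq:ballot}
P_j\le\sum_{i<j}(Z_i-P_i)\quad\text{for all $j$},\qquad\text{and}\qquad\sum_{i=1}^m(Z_i-P_i)=0.
\end{equation}
Indeed, for $j=1,2,\ldots$ in turn, one matches the poles on level $j$ with zeros on lower levels that have not yet been used.

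\begin{example}\label{ex:invertible}
Suppose $C$ is planar and $E$ and $F$ are trivialized near $p$. Let $f_i$ be a local equation of $Y_i$ in the formal plane at $p$. Then $F_i$ is generated by $\prod_{j>i}f_j$ and $E_i$ by $\prod_{j<i}f_j$. Hence $E_i=u_iF_i$, where
\begin{equation}\label{eq:u}
u_i=s\cdot\prod_{j<i}f_j\Big/\prod_{j>i}f_j
\end{equation}
is regarded as a rational function on the germ of $Y_i$.

At a node joining levels $i<j$, the twist condition says that $s$ has a zero of some order $e\ge1$ on $Y_i$ and a pole of the same order on $Y_j$. The multiplicity of $D_{ij}$ is then $e-1$. At a node within one level, it says that $s$ is an isomorphism. These are the conditions of \cite{FP,MW}, with $e$ as the slope of the piecewise linear function.
\end{example}

\subsection{Limits are twists}

A \emph{degeneration} to $(C,E,F)$ consists of a discrete valuation ring $R$ with uniformizer $t$, a family $(\cC,\cE,\cF)$ over $R$ with special fiber $(C,E,F)$, and an isomorphism $\phi$ from the generic fiber of $\cE$ to that of $\cF$. It is a \emph{smoothing} if the generic fiber of $\cC$ is smooth.

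The local ring of $\cC$ at the generic point of a component $C_v$ is a discrete valuation ring with uniformizer $t$. So $t^{-h_v}\phi$ is an isomorphism there for a unique integer $h_v$. The reductions of these isomorphisms form a generic isomorphism $E\dashrightarrow F$, the \emph{leading term} of $\phi$.

We call filtrations and isomorphisms as in Theorem~\ref{thm:smoothing}(b) \emph{opposite filtrations}. At each generic point of $C$ exactly one graded piece is nonzero, so opposite filtrations also induce a generic isomorphism.

\begin{proposition}\label{prop:necessary}
The leading term of a degeneration is induced by opposite filtrations. Every generic isomorphism induced by opposite filtrations is a twist.
\end{proposition}

\begin{proof}
Identify the generic fibers of $\cE$ and $\cF$ by $\phi$. Let $E^{(h)}$ be the image of $\cE\cap t^h\cF$ in $E$, and let $F^{(h)}$ be the image of $\cF\cap t^{-h}\cE$ in $F$. Multiplication by $t^{-h}$ gives an isomorphism
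\[
\frac{E^{(h)}}{E^{(h+1)}}=\frac{\cE\cap t^h\cF}{(t\cE\cap t^h\cF)+(\cE\cap t^{h+1}\cF)}
\longrightarrow
\frac{\cF\cap t^{-h}\cE}{(\cF\cap t^{1-h}\cE)+(t\cF\cap t^{-h}\cE)}=\frac{F^{(h)}}{F^{(h-1)}}.
\]
This proves the first assertion.

Now take any opposite filtrations, with common graded pieces $Q^{(h)}$. Let $h_1<\cdots<h_m$ be the indices for which $Q^{(h)}$ does not have finite length, and put $h_0=-\infty$ and $h_{m+1}=\infty$. Let $Y_i$ be the one-dimensional part of the support of $Q^{(h_i)}$. For an integer $h$ with $h_i\le h<h_{i+1}$, the inclusions $F^{(h)}\subset F_{\le i}$ and $E^{(h+1)}\subset E_{\ge i+1}$ have finite colength. The effective cycle
\[
W_i=[F_{\le i}/F^{(h)}]+[E_{\ge i+1}/E^{(h+1)}]
\]
does not depend on $h$ in this range, since passing from $h-1$ to $h$ moves $[Q^{(h)}]$ from the first term to the second. Taking $h\ll0$ and $h\gg0$ gives $W_0=W_m=0$.

Put $h=h_i$. The natural maps $Q^{(h)}\to F_i$ and $Q^{(h)}\to E_i$ have the same kernel, namely the maximal subsheaf $\tau$ of finite length. Let $\overline Q=Q^{(h)}/\tau\subset E_i\cap F_i$. The snake lemma gives exact sequences
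\begin{gather*}
0\to\tau\to F_{\le i-1}/F^{(h-1)}\to F_{\le i}/F^{(h)}\to F_i/\overline Q\to0,\\
0\to\tau\to E_{\ge i+1}/E^{(h+1)}\to E_{\ge i}/E^{(h)}\to E_i/\overline Q\to0.
\end{gather*}
Therefore
\[
Z_i-P_i=[F_i/\overline Q]-[E_i/\overline Q]=W_i-W_{i-1},\qquad
P_i\le[E_i/\overline Q]\le[E_{\ge i}/E^{(h)}]\le W_{i-1}.
\]
These relations imply \eqref{eq:ballot}.
\end{proof}

\section{Flat structures and finiteness}\label{sec:finite}

We next construct a space whose points are the leading terms of smoothings, up to proportionality. Planarity is not used in this section.

\subsection{Stratifications}

Let $X\to S$ be smooth and separated. Let $X^{(r)}$ be the $r$th infinitesimal neighborhood of the diagonal, with projections $p_1,p_2$. A \emph{stratification} of a line bundle $N$ on $X$ is a compatible system of isomorphisms $\epsilon_r:p_2^*N\to p_1^*N$ on the $X^{(r)}$, with $\epsilon_0$ the identity, satisfying the cocycle condition. In characteristic zero and relative dimension one this is the same as a relative connection \cite[\S2]{BO}.

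A trivialization $s$ of $N$ defines a stratification $\epsilon(s)$, which sends $p_2^*s$ to $p_1^*s$. Multiplying $s$ by a unit from $S$ does not change $\epsilon(s)$. Over an algebraically closed field, $\epsilon(s)=\epsilon(s')$ if and only if $s/s'$ has constant Taylor series, that is, if and only if it is locally constant.

We apply this to $X=C^{\sm}$ and $N=\mathcal Hom(E,F)|_X$. A degeneration $\phi$ defines a stratification $\epsilon(\phi)$ on all of $\cC^{\sm}$, because $\phi$ is locally there a power of $t$ times a trivialization of $N$. The special fiber of $\epsilon(\phi)$ is the stratification of the leading term.

\subsection{The space of limits}

Let $\mathfrak B$ be an algebraic stack, locally of finite type over $\mathbf Z$ or a field, carrying a family of curves $C$ and families $E,F$ of rank one sheaves. Let $\Str$ be the stack whose $S$-points are maps $S\to\mathfrak B$ with a stratification of $N$ on $C_S^{\sm}$. We do not claim that $\Str$ is algebraic. A substack is \emph{closed} if its pullback to any scheme over $\Str$ is a closed subscheme.

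Let $\mathfrak B^\circ\subset\mathfrak B$ be the reduced, locally closed substack over whose geometric points $C$ is smooth and $E\simeq F$. Over $\mathfrak B^\circ$, the line bundle $N$ is pulled back from the base. This gives a lift $\mathfrak B^\circ\to\Str$.

\begin{proposition}\label{prop:finite}
There is a unique closed substack $\Lim\subset\Str$ that is a reduced algebraic stack and contains $\mathfrak B^\circ$ as a dense open substack. It is finite over $\mathfrak B$.
\end{proposition}

\begin{proof}
The intersection of two such substacks is closed in each and contains a dense open substack of each. This proves uniqueness. The required properties are preserved by smooth base change, so we may construct $\Lim$ locally. Assume that $\mathfrak B=S=\Spec B$ and that $C$ is projective over $S$. Replace $S$ by the reduced closure of $S^\circ$, and let $\tilde S=\Spec\tilde B$ be its normalization, which is finite over $S$.

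\smallskip
\textsc{Extension over the normalization.}
The scheme $X=C^{\sm}_{\tilde S}$ is normal. Each $\epsilon_r$ is a section, defined over the preimage of $S^\circ$, of the vector bundle $V_r=p_{1*}\mathcal Hom(p_2^*N,p_1^*N)$ on $X$. A point $\xi\in X$ of codimension one outside this preimage is a generic point of the fiber over a point $z\in\tilde S$ of codimension one. A uniformizer at $z$ is also a uniformizer at $\xi$. Multiplying a trivialization of $N$ on the generic fiber by a power of it gives a trivialization near $\xi$ with the same stratification. Thus $\epsilon_r$ is regular at $\xi$, and hence on all of $X$. By density, these extensions form a stratification $\tilde\epsilon$ over $\tilde S$.

\smallskip
\textsc{Coordinates on $\Str$.}
Fix $z\in S$. For each $y\in C^{\sm}$, graded prime avoidance gives a section of a power of an ample bundle that vanishes on $C\setminus C^{\sm}$, but not at $y$ or at any generic point of $C_z$. Finitely many of the complements $U_\alpha=C\setminus H_\alpha$ of these zero loci cover $C^{\sm}$. After shrinking $S$ around $z$, each $H_\alpha$ is an ample relative Cartier divisor.

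For $l\gg0$, the $B$-modules $H^0(C,\cO(lH_\alpha))$ and their successive quotients are projective. Their union $H^0(U_\alpha,\cO)$ is therefore projective (compare \cite{RG}). Since $U_\alpha$ is affine, the sections of any vector bundle on it form a projective $B$-module whose formation commutes with base change.

Write $M_r=\bigoplus_\alpha H^0(U_\alpha,V_r)$ as a direct summand of a free module $B^{(I_r)}$. A stratification over a $B$-algebra is determined by the coordinates of its $\epsilon_r$ in these free modules. We obtain a monomorphism $\Str\to\mathbf A^I_S$, where $I=\coprod I_r$.

\smallskip
\textsc{Conclusion.}
Let $B'\subset\tilde B$ be the $B$-algebra generated by the coordinates of $\tilde\epsilon$. Then $S'=\Spec B'$ is reduced and finite over $S$, and it contains $S^\circ$ as a dense open subscheme. As $M_r$ is a direct summand of $B^{(I_r)}$, we have $\tilde\epsilon_r\in M_r\otimes B'$. Agreement on overlaps and the axioms of a stratification are equalities in flat $B'$-modules. They hold after the injective extension $B'\subset\tilde B$, so they hold over $B'$.

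This gives a map $S'\to\Str$ whose composite with the monomorphism $\Str\to\mathbf A^I_S$ is a closed embedding. Hence $S'\to\Str$ is a closed embedding, and we take $\Lim=S'$.
\end{proof}

\begin{corollary}\label{cor:points}
Let $k$ be algebraically closed, and suppose the ground ring is $\mathbf Z$ or $k$. The $k$-points of $\Lim$ are exactly the stratifications of leading terms of smoothings pulled back from $\mathfrak B$. If the ground ring is $k$, the smoothings may be taken over $k[[t]]$.
\end{corollary}

\begin{proof}
A smoothing gives a map $\epsilon(\phi):\Spec R\to\Str$ whose generic point lies in $\mathfrak B^\circ$. It factors through the closed substack $\Lim$.

Conversely, lift a $k$-point of $\Lim$ to a smooth chart. Make the flat base change to $k$, or to the Witt ring of $k$ if the ground ring is $\mathbf Z$ and $k$ has positive characteristic. We obtain a closed point with residue field $k$ in the closure of the preimage of $\mathfrak B^\circ$. If it lies in that preimage, use a constant family. Otherwise, choose a one-dimensional integral quotient of its complete local ring whose generic point lies in that preimage, and normalize it. The result is a complete discrete valuation ring $R$ with residue field $k$, carrying a smoothing $\phi$. The stratification pulled back from $\Lim$ agrees with $\epsilon(\phi)$ on the generic fiber, and hence everywhere.
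\end{proof}

\section{The smoothing theorem}\label{sec:smoothing}

All curves in this section are planar. Take $\mathfrak B$ to be the stack of triples $(C,E,F)$ over the ground field of Theorem~\ref{thm:smoothing}. Call a twist over an algebraically closed extension $k$ of that field \emph{smoothable} if its stratification lies in $\Lim$. Say that $s$ \emph{generizes} to $s'$ if some $k[[t]]$-point of $\Str$ has special point $\epsilon(s)$ and geometric generic point $\epsilon(s')$. Since $\Lim$ is closed, $s$ is then smoothable whenever $s'$ is.

Call a twist \emph{simple} if the levels and the $D_{ij}$ can be chosen so that every point in the support of $\sum D_{ij}$ is a node at which $E$ and $F$ are invertible. The other singularities of $C$ are unrestricted.

\begin{proof}[Proof of Theorem~\ref{thm:smoothing}]
Proposition~\ref{prop:necessary} gives (a)$\Rightarrow$(b)$\Rightarrow$(c) and shows that leading terms are twists. By Corollary~\ref{cor:points}, it remains to show that every twist is smoothable. We prove below that
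\begin{enumerate}
\item every twist becomes simple after finitely many generizations (Lemma~\ref{lem:simplify});
\item a simple twist generizes to an isomorphism $E\to F$ (Lemma~\ref{lem:simple});
\item an isomorphism is smoothable (Lemma~\ref{lem:iso}).
\end{enumerate}
The theorem follows from these three lemmas.
\end{proof}

\subsection{Patching}

Put $R=k[[t]]$, $A=k[[x,y]]$, and $\cA=R[[x,y]]$. At each singular point $p$ choose a presentation $\widehat\cO_{C,p}=A/(f)$. When working at $p$, we use the same letter for a sheaf and its completed stalk.

A torsion-free module of rank one on a reduced germ $A/(f')$ has depth one. By the Auslander--Buchsbaum formula, it is the cokernel of an injective square matrix $\Phi$ over $A$. Comparing orders along the branches gives $(\det\Phi)=(f')$. If $\tilde\Phi$ is any lift of $\Phi$ to $\cA$, then $\coker\tilde\Phi$ is flat over $R$ and is annihilated by $\det\tilde\Phi$. We present the zero module by the empty matrix.

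A \emph{local deformation} of a twist $s$ at $p$ consists of
\begin{itemize}
\item a ring $\cO_p=\cA/(\tilde f)$, where $\tilde f$ lifts a generator of $(f)$;
\item finite $\cO_p$-modules $\cE_p$ and $\cF_p$, flat over $R$, deforming $E$ and $F$;
\item a compatible system $\sigma_p$ of isomorphisms $\cE_p/t^l\to\cF_p/t^l$ over the punctured spectra of the rings $\cO_p/t^l$, lifting $s$.
\end{itemize}

\begin{lemma}\label{lem:patch}
Given a local deformation at each singular point, there are a deformation $(\cC,\cE,\cF)$ over $R$ and an isomorphism $\sigma:\cE\to\cF$ on the formal completion $\mathfrak X$ of $\cC$ along $C^{\sm}$, which lifts $s$, inducing the given local data. Coherent sheaves on $\cC$, and their homomorphisms, can be specified on $\mathfrak X$ and over the $\cO_p$, subject to agreement on the punctured spectra of the $\cO_p/t^l$.
\end{lemma}

\begin{proof}
The obstructions to patching local deformations of $C$ lie in $H^2(C,T_C)=0$. Since $H^2(C,\cO_C)=0$, line bundles lift, so the resulting formal curve is algebraizable. This gives $\cC$. The last assertion is formal gluing \cite[Theorem~2.6]{Artin} modulo each $t^l$, followed by Grothendieck's existence theorem.

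After tensoring with a line bundle, which lifts to $\cC$, we may suppose that $E$ has a trivialization on $C^{\sm}$. On the punctured spectra, which are artinian, lift this trivialization to a compatible system of generators of the $\cE_p/t^l$. Use these to glue the $\cE_p$ to $\cO_{\mathfrak X}$, giving $\cE$. Then use the $\sigma_p$ to glue the $\cF_p$ to $\cE|_{\mathfrak X}$, giving $\cF$ and $\sigma$.
\end{proof}

\subsection{Moving the zeros and poles}

Fix a twist with its level structure. The essential point is that the modules $T_i$ and $T'_i$ can be deformed independently of one another, and the curve and the sheaves can be made to follow.

Work at a singular point $p$, and write $G_i=\coker(\Phi_i:A^{r_i}\to A^{r_i})$. Since $G_i=E_i+F_i$, the composite
\[
q_i:A^{r_i}\to G_i\to T_i\oplus T'_i
\]
is surjective. We make three choices.

\smallskip
(C1) Choose any $R$-flat deformations $\cT_i$ and $\cT'_i$ of $T_i$ and $T'_i$ as finite $\cA$-modules.

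\smallskip
(C2) Choose lifts $\tilde q_i:\cA^{r_i}\to\cT_i\oplus\cT'_i$ and $\tilde\Phi_i$ with $\tilde q_i\tilde\Phi_i=0$. These exist: any lift $\tilde q_i$ is surjective by Nakayama's lemma, and its kernel surjects onto $\ker q_i$ by flatness. Put
\[
\tilde f_i=\det\tilde\Phi_i,\qquad\cG_i=\coker\tilde\Phi_i,\qquad\cE_i=\ker(\cG_i\to\cT_i),\qquad\cF_i=\ker(\cG_i\to\cT'_i).
\]
These modules are flat deformations of $G_i$, $E_i$, and $F_i$, so they have projective dimension at most one over $\cA$.

\smallskip
(C3) Choose successive lifts of the extensions $0\to F_{\le i-1}\to F_{\le i}\to F_i\to0$ to extensions of $\cA$-modules $0\to\cF_{\le i-1}\to\cF_{\le i}\to\cF_i\to0$. These exist because a free resolution of $\cF_i$ of length one shows that
\[
\Ext^1_{\cA}(\cF_i,\cF_{\le i-1})\otimes_Rk=\Ext^1_A(F_i,F_{\le i-1}).
\]
Do the same for the $E_{\ge i}$.

\smallskip
The modules $\cF_p=\cF_{\le m}$ and $\cE_p=\cE_{\ge1}$ are annihilated by $\tilde f=\prod\tilde f_i$. On the part of the punctured spectrum of $\cA/(\tilde f,t^l)$ belonging to $Y_i$, both are identified with $\cG_i/t^l$. This defines $\sigma_p$, so we have a local deformation.

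\begin{lemma}\label{lem:move}
Make these choices at every singular point, and let $(\cC,\cE,\cF)$ be the family given by Lemma~\ref{lem:patch}. Its geometric generic fiber has a level structure, cut out by the $\tilde f_i$, and a generic isomorphism $s'$ whose modules of zeros and poles are the geometric generic fibers of the $\cT_i$ and $\cT'_i$. If their cycles satisfy Definition~\ref{def:twist}, then $s$ generizes to the twist $s'$.
\end{lemma}

\begin{proof}
The formal scheme $\mathfrak X$ is the disjoint union of its parts on the different levels. The last assertion of Lemma~\ref{lem:patch} therefore gives flat subcurves $\cY_i\subset\cC$, filtrations of $\cE$ and $\cF$ with graded pieces $\cE_i$ and $\cF_i$, and sheaves $\cG_i=\cE_i+\cF_i$ on $\cY_i$. The quotients $\cG_i/\cE_i$ and $\cG_i/\cF_i$ are the direct sums over $p$ of the chosen $\cT_i$ and $\cT'_i$.

Purity is an open condition, so the geometric generic fibers of $\cE_i$, $\cF_i$, and $\cG_i$ are torsion-free on the corresponding levels. The filtrations are therefore the filtrations by support on that fiber too. The inclusions into the $\cG_i$ define an isomorphism $\cE\to\cF$ away from the intersections $\cY_i\cap\cY_j$ and the supports of the $\cT_i$ and $\cT'_i$. Its geometric generic fiber $s'$ has the stated zeros and poles. If their cycles satisfy Definition~\ref{def:twist}, the excluded locus misses $\cC^{\sm}$, and the isomorphism defines the required stratification over $R$.
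\end{proof}

\begin{lemma}\label{lem:simplify}
Every twist becomes simple after finitely many generizations.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:move} four times, renaming the new ground field $k$ after each application. We specify the choices at the points $p$ in the support of $\sum D_{ij}$. Choices that are not specified are arbitrary.

\smallskip
\textsc{Making the modules curvilinear.}
An $A$-module of length $l$ with a $k$-basis is a pair $(X,Y)$ of commuting nilpotent $l\times l$ matrices. The variety of such pairs is irreducible over every algebraically closed field \cite{Premet}. On the nonempty open subset where $X$ has rank $l-1$, we have $Y=cX+c_2X^2+\cdots$, and the module is $A/(x^l,\,y-cx-c_2x^2-\cdots)$. For $l\ge2$, the slope $c$ is a nonconstant regular function on this subset.

Form the product of these varieties over all the $T_i$ and $T'_i$ at $p$. It has a dense open subset where all the modules have this form and those of length at least two have distinct slopes. Choose an $R$-point through the given modules with generic point in this subset, and use it for (C1). The modules stay supported at the origin and keep their lengths, so the generic fiber is a twist.

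We may now assume that $T_i$ and $T'_i$ are the structure sheaves of subschemes of smooth formal curves $\gamma_i=0$ and $\gamma'_i=0$ through the origin, and that these $2m$ curves are pairwise transverse. For a module of length at most one, the curve can be chosen freely.

\smallskip
\textsc{Separating the pairs of levels.}
Let $d_{ij}$ be the multiplicity of $D_{ij}$ at $p$. Put $\tilde\gamma_i=\gamma_i-b_it$ and $\tilde\gamma'_j=\gamma'_j-b'_jt$ for general constants $b_i,b'_j$. The equations $\tilde\gamma_i=\tilde\gamma'_j=0$ define $R$-points $p_{ij}$ of $\Spec\cA$, which are pairwise distinct modulo $t^2$. For (C1) take
\[
\cT_i=\cA\Big/\Big(\tilde\gamma_i,\ \prod_{j>i}(\tilde\gamma'_j)^{d_{ij}}\Big),\qquad
\cT'_j=\cA\Big/\Big(\tilde\gamma'_j,\ \prod_{i<j}\tilde\gamma_i^{\,d_{ij}}\Big).
\]
These are flat, being relative complete intersections. They deform $T_i$ and $T'_j$ because a smooth formal curve has only one subscheme of each length. Their generic cycles are $\sum_jd_{ij}p_{ij}$ and $\sum_id_{ij}p_{ij}$, so the generic fiber is again a twist.

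We may now assume that, at each $p$, there are a single pair $i<j$ and coordinates $x,y$ with
\[
T_i=A/(y,x^d),\qquad T'_j=A/(x,y^d),
\]
and that all the other modules vanish.

\smallskip
\textsc{Making the points nodes.}
Choose the basis of $A^{r_i}$ so that $q_i$ kills all basis vectors except the first, and do the same for $j$. Put $\Psi_i=\diag(y,1,\ldots,1)$ and $\Psi_j=\diag(x,1,\ldots,1)$, and let $\Psi_l$ be the identity for $l\ne i,j$. Then $q_l\Psi_l=0$ for every $l$. Keep the modules and the $q_l$ constant, and for (C2) take
\[
\tilde\Phi_l=(1-t)\Phi_l+t\Psi_l.
\]
The Taylor coefficients of $\tilde f_l$ in $x,y$ are polynomials in $t$. At $t=1$, the linear terms of $\tilde f_i$ and $\tilde f_j$ are independent, and the other $\tilde f_l$ have nonzero constant terms. The same therefore holds over $k((t))$. Both $\tilde f_i$ and $\tilde f_j$ vanish along the origin, which is thus a node of the generic fiber.

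\smallskip
\textsc{Making the sheaves invertible.}
At such a node choose coordinates with $F_i\simeq A/(y)$ and $F_j\simeq A/(x)$. Make constant choices in (C1) and (C2). The lifts in (C3) are classified by $\Ext^1_{\cA}(\cA/(x),\cA/(y))=R$, and the class $c$ gives the cokernel of $\left(\begin{smallmatrix}y&c\\0&x\end{smallmatrix}\right)$. Choose a nonzero lift $c$. Then the generic fiber of $\cF$ is invertible at the node. Do the same for $\cE$. The resulting twist is simple.
\end{proof}

\subsection{Joining the levels}

\begin{lemma}\label{lem:simple}
A simple twist is the leading term of a degeneration over $R$. In particular, it generizes to an isomorphism.
\end{lemma}

\begin{proof}
At each point in the support of $\sum D_{ij}$, the twist has an order $e$, as in Example~\ref{ex:invertible}. Let $M>0$ be a common multiple of these orders, and put $\lambda_i=t^{Mi}$.

For each singular point we construct $\cO_p$, $\cE_p$, $\cF_p$, and a homomorphism $\phi_p:\cE_p\to\cF_p$ with two properties. First, $\phi_p$ becomes invertible when $t$ is inverted. Second, at the generic point of each branch of $Y_i$, it is $\lambda_i$ times an isomorphism lifting $s$.

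These isomorphisms then define $\sigma_p$. In the family of Lemma~\ref{lem:patch}, the $\phi_p$ glue to the map that equals $\lambda_i\sigma$ on the $i$th level of $\mathfrak X$. The kernel and cokernel of the resulting $\phi:\cE\to\cF$ are killed by a power of $t$, as one checks on completed stalks. Thus $\phi$ is a degeneration with leading term $s$, and $\epsilon(\phi)$ is the required generization.

\smallskip
\textsc{Points in the support.}
Here $\widehat\cO_{C,p}=A/(xy)$, with $Y_i=\{y=0\}$, $Y_j=\{x=0\}$, and $i<j$. Trivialize $E$ and $F$. Then $s=x^eu(x)$ on $Y_i$ and $s=y^{-e}v(y)$ on $Y_j$, with $u$ and $v$ units. Choose $c\in k$ with $c^e=v(0)/u(0)$, and put
\[
\cE_p=\cF_p=\cO_p=\cA/\big(xy-c\,t^{M(j-i)/e}\big),\qquad
\phi_p=\lambda_i\,x^e\,\frac{u(x)v(y)}{v(0)}=\lambda_j\,y^{-e}\,\frac{u(x)v(y)}{u(0)}.
\]
Both properties follow from these formulas.

\smallskip
\textsc{Points outside the support.}
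Here $E_i=F_i=G_i$ for all $i$. Put $\Phi=\bigoplus\Phi_i$. Lift the generators of $G_i$ to $F_{\le i}$ and to $E_{\ge i}$. The horseshoe lemma gives presentations
\[
F=\coker(\Phi+\Phi^+),\qquad E=\coker(\Phi+\Phi^-),
\]
with $\Phi^+$ strictly upper and $\Phi^-$ strictly lower block triangular. Let $\Lambda$ be the diagonal matrix equal to $\lambda_i$ on the $i$th block, and put
\[
\Phi_F=\Phi+\Phi^++\Lambda\Phi^-\Lambda^{-1},\qquad
\Phi_E=\Phi+\Lambda^{-1}\Phi^+\Lambda+\Phi^-.
\]
The two conjugated terms have entries in $t\cA$, so these matrices lift the presentations of $F$ and $E$. They satisfy $\Lambda\Phi_E=\Phi_F\Lambda$, and hence have the same determinant $\tilde f$. Take $\cO_p=\cA/(\tilde f)$, $\cE_p=\coker\Phi_E$, and $\cF_p=\coker\Phi_F$. Let $\phi_p$ be induced by $\Lambda$. It is invertible when $t$ is inverted.

At the generic point of a branch of $Y_i$, the $i$th block of basis vectors generates both modules, by Nakayama's lemma. The map $\phi_p$ multiplies these generators by $\lambda_i$. Since $\cF_p$ has no $t$-torsion, $\lambda_i^{-1}\phi_p$ is a homomorphism there. Modulo $t$ it sends the generators of $E_i$ to the same generators of $F_i$, so it lifts $s$ and is an isomorphism.
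\end{proof}

The last step is well known; we include a proof valid in every characteristic.

\begin{lemma}\label{lem:iso}
An isomorphism $E\to F$ is smoothable.
\end{lemma}

\begin{proof}
We may take $F=E$ and deform the two sheaves together. At a point where $E$ is not invertible, take a minimal presentation $\Phi$, of size $r\ge2$. Let $\Xi$ be an $r\times r$ matrix of indeterminates, and let $V\subset\Spec k[[x,y,\Xi]]$ be the locus where $\Phi+\Xi$ has corank at least two. The entries of $\Phi+\Xi$, together with $x,y$, are coordinates, so $V$ has codimension four. Its fiber over $\Xi=0$ is supported at the origin, so $V$ is finite over $\Spec k[[\Xi]]$. Its image is therefore a proper closed subset.

Choose an arc $\Xi(t)$ through the origin whose generic point avoids this image. Use $\Phi+\Xi(t)$ as the local deformation, and use constant deformations at the other singular points. On the generic fiber the sheaf is locally cyclic, hence invertible. Finally, a planar curve can be smoothed, and a line bundle extends over any smoothing.
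\end{proof}

\section{The compactification of the Abel--Jacobi section}

\subsection{The moduli space of twists}

\begin{definition}\label{def:family}
A \emph{family of twists} over a reduced scheme $S$ is an $S$-point $(C,\mathbf x,F)$ of $\Picbar_{g,n}$ together with a stratification of $F(-\sum a_ix_i)$ on $C^{\sm}$. On each geometric fiber, the stratification is required to be $\epsilon(s)$ for some twist $s:\cO_C(\sum a_ix_i)\dashrightarrow F$.
\end{definition}

Tensoring $F$ with a line bundle from the base does not change its stratifications, and scalars act trivially on them. Both this definition and Section~\ref{sec:finite} therefore apply to the rigidified stack $\Picbar_{g,n}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:finite} with $\mathfrak B=\Picbar_{g,n}$ over $\mathbf Z$ and $E=\cO_C(\sum a_ix_i)$. Define $\Tw_{g,\mathbf a}$ to be the resulting stack $\Lim$. It is reduced and finite over $\Picbar_{g,n}$. Its dense open substack $\mathfrak B^\circ$ is the image of the Abel--Jacobi section over smooth curves, so it is irreducible.

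Its geometric points are twists, by Corollary~\ref{cor:points} and Proposition~\ref{prop:necessary}. Conversely, by Theorem~\ref{thm:smoothing}, any twist is proportional to the leading term of a smoothing $(\cC,\cE,\cF,\phi)$ over $k[[t]]$. Extend the $x_i$ to sections of $\cC$, and tensor both sheaves with the line bundle $\cE^{-1}(\sum a_ix_i)$. The smoothing is then pulled back from $\mathfrak B$, so the twist is a point of $\Tw_{g,\mathbf a}$. A map from a reduced scheme to $\Str$ factors through a closed substack if and only if its geometric points do. This proves the modular description.

It remains to compare with $\Div_{g,\mathbf a}$. We use the following results of \cite[Sections~4.2 and~4.3]{MW}. The stack $\Div_{g,\mathbf a}$ is logarithmically smooth over $\mathbf Z$, so its locus of smooth curves is schematically dense. It is finite and unramified over the nodal part of $\Pic_{g,n}$. A geometric point of a fiber is determined by the slopes of its piecewise linear function $\alpha$ along the edges.

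Let $\pi:C\to S$ be a logarithmic curve with such an $\alpha$. After the contributions of the markings are subtracted, the restriction of $\alpha$ to $C^{\sm}$ is a section of $\pi^{-1}\overline M_S^{\rm gp}$. Its local lifts to $\pi^{-1}M_S^{\rm gp}$ trivialize $\cO_C(\alpha)(-\sum a_ix_i)$, and they differ by units from $S$. They define a stratification, and hence a map $\Div_{g,\mathbf a}\to\Str$. By schematic density it factors through a map $\iota:\Div_{g,\mathbf a}\to\Tw_{g,\mathbf a}$.

Restrict the target of $\iota$ to line bundles on nodal curves. Then $\iota$ is finite and unramified. The orders of a horizontal section at the branches of the nodes are the slopes of $\alpha$, so $\iota$ is injective on the geometric fibers over $\Pic_{g,n}$. It is therefore a closed embedding. Its image contains a dense open substack of a reduced stack, so it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dr}]
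Put $\Tw_S=\Tw_{g,\mathbf a}\times_{\mathfrak U_{g,n}}S$. The smoothings of twists used above have equal characteristic, so smooth curves are dense in $\Tw_{g,\mathbf a}\otimes k$, and hence in $\Tw_S$. Thus $\Tw_S\to S$ is birational. Part (i) follows because $\aj^{-1}(\overline J)$ is finite over $\overline J$. For (ii), the line bundle $L$ gives a section of the relative Picard space, which is smooth of relative dimension $g$ over $S$. The refined Gysin pullback $L^![\Tw_S]$ is the required class.
\end{proof}

\subsection{The closed embedding}

On the universal curve over a smooth chart of $\mathfrak U_{g,n}$, the total space is Cohen--Macaulay and the complement of $C^{\sm}$ has codimension at least two. The identification of $\Omega_{C/S}$ with $\omega_{C/S}$ on $C^{\sm}$ therefore extends to a map $\Omega_{C/S}\to\omega_{C/S}$. By pullback, every family of planar curves has a derivation $\cO_C\to\omega_{C/S}$. An \emph{$\omega$-valued connection} on a line bundle $N$ is a map $N\to N\otimes\omega_{C/S}$ satisfying the Leibniz rule for this derivation.

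\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
Work over an affine smooth chart $S=\Spec B$ of the degree $\sum a_i$ part of $\Pic_{g,n}\otimes\mathbf Q$, and put $N=F(-\sum a_ix_i)$. The obstruction to a connection on $N$ lies in $H^1(C,\omega_{C/S})\simeq B$. It vanishes over smooth curves, since $N$ has degree zero, and so it vanishes identically. Choose a connection $\nabla_0$. Every other connection is $\nabla_0+\eta$ with $\eta$ a section of $\omega$. Thus $\Pic^\nabla_{g,\mathbf a}$ is a torsor under the Hodge bundle.

In characteristic zero, restriction to $C^{\sm}$ defines a map $\Pic^\nabla_{g,\mathbf a}\to\Str$. We claim it is a closed embedding. Shrink $S$ and cover $C^{\sm}$ by the $U_\alpha$ from the proof of Proposition~\ref{prop:finite}. Consider the map
\[
H^0(C,\omega_{C/S})\to\bigoplus_\alpha H^0(U_\alpha,\omega_{C/S}).
\]
Its source is finite and projective, its target is projective, and both commute with base change. It is injective on every fiber. It is therefore split injective, with projective cokernel $Q$. A point $\nabla_0+\eta$ of $\Str$ over a $B$-algebra $B'$ comes from $\Pic^\nabla_{g,\mathbf a}$ exactly when the image of $\eta$ in $Q\otimes B'$ vanishes, and it then does so uniquely. Since $Q$ is projective, this is a closed condition. This proves the claim.

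The closed substack $\Pic^\nabla_{g,\mathbf a}$ contains $\mathfrak B^\circ$. It therefore contains $\aj^{-1}(\Pic_{g,n})$, which is reduced and has $\mathfrak B^\circ$ as a dense open substack. The latter stack is closed in $\Str$ over $\Pic_{g,n}$, so it is closed in $\Pic^\nabla_{g,\mathbf a}$.
\end{proof}

\subsection{The number of points in a fiber}

Let $C$ be planar, let $F$ be invertible, and put $N=F(-\sum a_ix_i)$. We may assume $\deg N=0$, since otherwise the fiber of $\aj$ is empty.

Form a graph $\Gamma$ with a vertex for each component of $C$. For each pair of branches $\beta,\beta'$ through a common point that lie on different components, join those components by $\beta\cdot\beta'$ edges, where $\beta\cdot\beta'$ is the intersection multiplicity. We regard these edges as attached to $\beta$ and $\beta'$. The genus formula gives
\[
b_1(\Gamma)=g-\sum_vp_a(C_v)\le g.
\]
A \emph{flow} is an antisymmetric integer function $w$ on the oriented edges. Call it \emph{admissible} if its total outflow at each vertex $v$ is $\deg N|_{C_v}$, and if there is a height function $h$ on the vertices such that $w$ has the sign of $h(v')-h(v)$ on every edge from $v$ to $v'$.

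\begin{lemma}\label{lem:flow}
For every twist $s$ there is an admissible flow whose outflow at each branch $\beta$ of each singular point is $\ord_\beta s$.
\end{lemma}

\begin{proof}
Take the levels as heights, and work at a singular point $p$. For a branch $\beta$ of $Y_i$, put $c_\beta=\ord_\beta u_i$, with $u_i$ as in \eqref{eq:u}. Then
\begin{equation}\label{eq:orders}
\ord_\beta s=c_\beta+\sum_{j>i}\beta\cdot Y_j-\sum_{j<i}\beta\cdot Y_j.
\end{equation}
For a reduced curve germ with ring $O$ and an invertible rational function $u$, we have
\[
\operatorname{length}\frac{O+uO}{uO}-\operatorname{length}\frac{O+uO}{O}=\sum_\beta\ord_\beta u.
\]
Applied to $Y_i$, this gives $(Z_i-P_i)(p)=\sum_{\beta\subset Y_i}c_\beta$. Now apply it to the union of the branches of $Y_i$ with $c_\beta<0$. The module $(O+uO)/O$ of that union is a quotient of $T'_i$, so $P_i(p)\ge\sum_{\beta\subset Y_i}\max(-c_\beta,0)$.

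Consequently \eqref{eq:ballot} remains true if we count $\max(c_\beta,0)$ zeros and $\max(-c_\beta,0)$ poles on each branch $\beta$. Match each of these zeros with a pole on a higher level. Send one unit of flow upward along every edge joining different levels. For each matched pair, send one more unit along an edge joining its two branches. By \eqref{eq:orders}, the outflow at $\beta$ is $\ord_\beta s$. Since $s$ has no zeros or poles on $C^{\sm}$, the outflow at $v$ is $\deg N|_{C_v}$.
\end{proof}

\begin{lemma}\label{lem:count}
There are at most $\max(1,d-1)^{b_1(\Gamma)}$ admissible flows.
\end{lemma}

\begin{proof}
The value of an admissible flow on a bridge is determined by the outflows. Suppose an edge $e$ is not a bridge and $w(e)\ne0$. Cut $\Gamma$ at a height between the two ends of $e$. Every edge of the cut carries at least one unit upward, the total is at most $d$, and $e$ is not the only edge of the cut. So $|w(e)|\le d-1$. This settles the case $d\le1$.

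Let $d\ge2$, and suppose distinct admissible flows $w,w'$ are congruent modulo $d-1$. Their difference is a nonzero circulation, so $w-w'\ge d-1$ on every edge of some directed cycle. The bound above gives $w\ge0\ge w'$ on that cycle. A height function that is monotone around a cycle is constant on it, so $w=w'=0$ there. This is a contradiction. Hence the admissible flows inject into a torsor under $H_1(\Gamma,\mathbf Z/(d-1))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
The points of the fiber are twists up to proportionality. These are determined by the orders $\ord_\beta s$, so Lemmas~\ref{lem:flow} and~\ref{lem:count} give the bound.

Suppose $\sum a_i=0$, and now put $d=\frac12\sum|a_i|$. If $F$ has multidegree zero, the positive degrees of $N$ add up to at most $d$, so the fiber has at most $\max(1,d-1)^g$ points. If $g=0$ or $d\le2$, this number is $1$, and a smooth curve gives a fiber of that size.

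Otherwise, take a chain of smooth rational curves $Y_0,\ldots,Y_g$ in which consecutive curves meet in two nodes. Put the markings of negative weight on $Y_0$ and the others on $Y_g$. This curve is stable of genus $g$. Take $F=\cO_C$. For each $(b_1,\ldots,b_g)\in\{1,\ldots,d-1\}^g$, prescribe zeros of orders $b_l$ and $d-b_l$ on $Y_{l-1}$ at the two points of $Y_{l-1}\cap Y_l$, and poles of the same orders on $Y_l$. The degrees agree with those of $N$ and the components are rational, so a rational section with these orders exists. It is a twist by Example~\ref{ex:invertible}. This gives $(d-1)^g$ points in the fiber.

The last assertion follows because a finite, unramified morphism is a closed embedding exactly when each geometric fiber has at most one point.
\end{proof}

\section{Two counterexamples}\label{sec:counter}

\subsection{Space curves}

For arbitrary reduced curves, Propositions~\ref{prop:finite} and~\ref{prop:necessary} still give a finite extension of the Abel--Jacobi section, all of whose points are twists. It is the converse that needs planarity.

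\begin{proposition}
There are a local complete intersection curve $C'$ of embedding dimension three and a line bundle $L$ on it such that $(\cO_{C'},L)$ satisfies conditions \textup{(b)} and \textup{(c)} of Theorem~\ref{thm:smoothing}, but not \textup{(a)}.
\end{proposition}

\begin{proof}
Work over $\overline{\mathbf Q}$. Let $C\subset\mathbf P^3$ be the intersection of two general quintic cones with the same vertex $p$. It consists of $25$ concurrent lines and has arithmetic genus $76$. Let $\cC\to S$ be the family over a connected smooth chart of the stack of local complete intersection curves at $C$.

Near $p$, embed $\cC$ in a smooth $S$-scheme of relative dimension three, in which it has two equations. Requiring both to vanish to order at least five at a point of a fiber imposes $2\binom73=70$ equations. An irreducible component $V$ of this locus through $p$ therefore has
\[
\dim V\ge\dim S+3-70=\dim S-67.
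\]
It is quasifinite over $S$, because the fibers of $\cC$ are reduced.

Pull $\cC$ back to $V$ and blow up the tautological section. Near $p\in V$, the two leading forms are a regular sequence defining $25$ distinct points of $\mathbf P^2$. The blowup is therefore flat and commutes with base change. Its fiber over $p$ is a disjoint union of $25$ lines, each meeting the exceptional divisor in one reduced point. The same holds for nearby fibers. So the curve $C'$ over the geometric generic point of $V$ has smooth rational components.

Make each component of $C'$ a level, and take $E=\cO_{C'}$ and $F=L$. Then $E_i$ and $F_i$ are line bundles on $\mathbf P^1$, and $\deg F_i-\deg L|_{Y_i}$ does not depend on $L$. There is thus a multidegree for which $E_i\simeq F_i$ for all $i$. Every $L$ of this multidegree satisfies (b) and (c), and these $L$ form a variety of dimension $76$.

The generic such $L$ gives a point of the relative Picard space of $\cC/S$ of transcendence degree at least $\dim S-67+76>\dim S$. The closure of the identity section over smooth curves has dimension $\dim S$, so it does not contain this point. Extend the ground field so that $L$ is defined. A smoothing as in (a) would lift to the chart $S$, and $\cF\otimes\cE^{-1}$ would exhibit $L$ as a point of that closure. Hence (a) fails.
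\end{proof}

\subsection{Tacnodes}

\begin{proposition}
For $g=1$ and $\mathbf a=(-3,3)$, no finite, unramified morphism to $\Pic_{1,2}$ restricts over nodal curves to $\Div_{1,\mathbf a}\to\Pic_{1,2}$.
\end{proposition}

\begin{proof}
Let $k$ be algebraically closed of characteristic different from $2$. Over $k[[t]]$, consider the plane cubic $y(yz-x^2+tz^2)=0$, with $x_1=[1:0:0]$, $x_2=[0:1:0]$, and $F=\cO$. Its special fiber has a tacnode. Its geometric generic fiber consists of a line and a conic meeting in the two nodes $[\pm\sqrt t:0:1]$.

By Example~\ref{ex:invertible}, the geometric generic fiber has exactly two twists up to proportionality, with orders $(1,2)$ and $(2,1)$ at the nodes. The Galois group of $k((t))$ exchanges them. On the other hand, a finite, unramified scheme over the strictly henselian ring $k[[t]]$ is a disjoint union of closed subschemes of $\Spec k[[t]]$. The Galois group acts trivially on its geometric generic fiber, so no such scheme has the required generic fiber.
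\end{proof}

\end{document}
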